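\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}

\title{Associativity of derived Hall algebras\\ without counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of To\"en's theorem that the derived Hall algebra is associative and unital. Up to a scalar, left multiplication by an object $X$ sums a function over the cones of all morphisms from $X$ to a given object. The octahedral axiom and two long exact sequences show that these operators span an algebra, and evaluation at the zero object gives the theorem. The proof works in any triangulated category with the usual finiteness property, with no ground field or Krull--Schmidt hypothesis. The derived Riedtmann--Peng formula comes out as a corollary.
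\end{abstract}

\section{Introduction}

Let $\D$ be an essentially small triangulated category. ``Triangle'' always means distinguished triangle. Assume:
\begin{itemize}
\item[(F)] for all objects $A,B$, the group $\Hom(A,B)$ is finite, and $\Hom(A[n],B)=0$ for $n\gg0$.
\end{itemize}
Put
\[
\{A,B\}=\prod_{n\ge1}|\Hom(A[n],B)|^{(-1)^n},
\qquad a_X=|\Aut X|\,\{X,X\}.
\]
Let $\HH$ be the space of finitely supported $\mathbb Q$-valued functions on the set of isomorphism classes of $\D$. It has a basis of characteristic functions $\chi_X$. Write $\Hom(X,Z)_Y$ for the set of morphisms $X\to Z$ with cone isomorphic to $Y$, and define a bilinear product on $\HH$ by To\"en's formula
\begin{equation}\label{eq:product}
(\chi_X*\chi_Y)(Z)=\frac{\{X,Z\}\,|\Hom(X,Z)_Y|}{a_X}.
\end{equation}
For each of the finitely many morphisms $\varepsilon\colon Y\to X[1]$, choose a triangle
$X\to W_\varepsilon\to Y\xrightarrow{\varepsilon}X[1]$.
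The function \eqref{eq:product} is supported on the objects $W_\varepsilon$, so it lies in $\HH$.

\begin{theorem}\label{thm:tri}
Under hypothesis \textup{(F)}, the product $*$ is associative, with unit $\chi_0$.
\end{theorem}

\begin{theorem}[To\"en {\cite[Theorems 1.1 and 4.1]{T}}]\label{thm:dg}
Let $T$ be a small dg-category over a finite field such that each $H^*(T(x,y))$ has finite total dimension. Then the derived Hall algebra $\mathcal{DH}(T)$ is associative and unital.
\end{theorem}

Section~\ref{sec:proof} proves Theorem~\ref{thm:tri} from the axioms of a triangulated category. Section~\ref{sec:dg} checks that To\"en's product, which is defined through classifying spaces, is given by \eqref{eq:product}; this yields Theorem~\ref{thm:dg}. No result of \cite{T}, or of any other paper on Hall algebras, is used.

\subsection*{Previous proofs}

I know of three approaches.

\emph{Homotopy theory.} To\"en \cite{T} applies a base change formula to two squares of classifying spaces. He shows that these squares are homotopy cartesian using fibre products of model categories and a strictification lemma. Bergner \cite{B2} extended this to stable complete Segal spaces. In its modern form, the argument rests on the $2$-Segal property of the Waldhausen construction \cite{DyK,GKT}.

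\emph{Orbits of triangles.} Xiao and Xu \cite[Theorem 3.6]{XX1} proved Theorem~\ref{thm:tri} for Krull--Schmidt categories over a finite field. This is the standard elementary proof; see \cite{WWZ} for an extension to extriangulated categories. They let automorphism groups act on sets of triangles, and compute the stabilizers by splitting a morphism into an isomorphism and a radical morphism. This gives a second formula for the structure constants \cite[Proposition $2.5'$]{XX1}. They then apply a refinement of that formula to homotopy cartesian squares.

\emph{Counting extensions.} Kontsevich and Soibelman \cite[\S6.1]{KS} use the product
\[
[X]\diamond[Y]=\{Y,X[1]\}\sum_\varepsilon[W_\varepsilon]
\]
and prove its associativity, in motivic form, for $A_\infty$-categories. Xiao and Xu treat it in triangulated categories \cite[\S4]{XX2}. To deduce To\"en's theorem, one identifies $\diamond$ with $*$ through the derived Riedtmann--Peng formula. In \cite[Corollary 3.2]{XX2} that formula is deduced from the stabilizer computation above.

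\subsection*{What is new}

The contribution is the proof, which has two points.
\begin{enumerate}
\item We compose left multiplication operators instead of comparing two triple products. The resulting identity \eqref{eq:key} contains no automorphism group, and it implies Theorem~\ref{thm:tri} at once. After a transposition and a shift, \eqref{eq:key} is the associativity of $\diamond$ for the triple $(Z,X[1],Y[1])$. What appears to be new is that, read this way, it proves the associativity of $*$ \emph{without} any comparison of the two products.
\item We prove the identity by an explicit term-by-term matching of cones, formula \eqref{eq:match}. This needs only the octahedral axiom.
\end{enumerate}
Thus the proof of Theorem~\ref{thm:tri} needs no enhancement, no group action, no decomposition of objects or morphisms, and no second formula for the structure constants.

Several ingredients are borrowed. Proving associativity through the regular representation is a classical device of Cayley and van der Waerden. Homotopy pushouts in triangulated categories are standard \cite[\S1.4]{N} and are used in \cite{XX1}. The orders \eqref{eq:kernels} occur in \cite[Lemma 2.4]{XX1} and \cite[\S4]{XX2}. The parameter $\tau$ below plays the role of the corner entry of a three-step twisted complex in the approach of \cite{KS}.

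\section{Proof of Theorem \ref{thm:tri}}\label{sec:proof}

Let $L_X\colon\HH\to\HH$ be left multiplication by $a_X\chi_X$. By \eqref{eq:product},
\[
(L_X\varphi)(Z)=\{X,Z\}\sum_{f\colon X\to Z}\varphi(\cone f).
\]

\begin{proposition}\label{prop:key}
For all objects $X$ and $Y$,
\begin{equation}\label{eq:key}
L_XL_Y=\{Y,X[1]\}\sum_{\varepsilon\colon Y\to X[1]}L_{W_\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tri}, given the proposition]
Clearly $a_0=1$ and $L_0=\mathrm{id}$. A morphism has zero cone exactly when it is invertible, so $L_X\chi_0=a_X\chi_X$. Hence $\chi_0$ is a two-sided unit.

By \eqref{eq:key} and linearity, a composite of two left multiplications is a left multiplication. So, given $\alpha,\beta\in\HH$, there is $\gamma\in\HH$ with $\alpha*(\beta*\varphi)=\gamma*\varphi$ for all $\varphi$. Taking $\varphi=\chi_0$ gives $\gamma=\alpha*\beta$.
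\end{proof}

We use the octahedral axiom in the following rotated form.
\begin{itemize}
\item[(O)] Let $W\xrightarrow{u}S\xrightarrow{v}C\to W[1]$ and $K\xrightarrow{k}S\xrightarrow{r}Q\to K[1]$ be triangles. For every triangle $X\xrightarrow{i}W\xrightarrow{ru}Q\xrightarrow{\varepsilon}X[1]$ there is a triangle
\[
X\xrightarrow{f}K\xrightarrow{vk}C\xrightarrow{\delta}X[1]
\quad\text{with}\quad kf=ui,\quad \delta v=-\varepsilon r.
\]
In particular, $\cone(vk)\cong\cone(ru)$.
\end{itemize}
To check the signs, apply the usual axiom to the composite $ru$. It gives a triangle
\[
C\xrightarrow{a}X[1]\xrightarrow{b}K[1]\xrightarrow{-(vk)[1]}C[1]
\]
with $av=\varepsilon r$ and $k[1]b=(ui)[1]$. Negate $a$ and $b$ and rotate back twice. This gives (O) with $\delta=-a$ and $f=b[-1]$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Apply both sides of \eqref{eq:key} to $\varphi$ and evaluate at $Z$. We must show that
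\[
\sum_{f\colon X\to Z}\ \sum_{g\colon Y\to\cone f}\{X,Z\}\{Y,\cone f\}\,\varphi(\cone g)
=\sum_{\varepsilon}\ \sum_{h\colon W_\varepsilon\to Z}\{Y,X[1]\}\{W_\varepsilon,Z\}\,\varphi(\cone h).
\]
Name the maps in the triangles on $\varepsilon$ and $f$ as follows, with $W=W_\varepsilon$ and $C=\cone f$:
\[
\xymatrix{
X\ar[r]^{i}\ar@{=}[d]&W\ar[r]^{p}\ar@{-->}[d]^{h}&Y\ar[r]^-{\varepsilon}\ar@{-->}[d]^{g}&X[1]\ar@{=}[d]\\
X\ar[r]^{f}&Z\ar[r]^{j}&C\ar[r]^-{\delta}&X[1].}
\]
Group the terms on the left by $\varepsilon=\delta g$, and those on the right by $f=hi$. It then suffices to prove, for each fixed pair $(f,\varepsilon)$, that
\begin{equation}\label{eq:local}
\frac{\{Y,C\}}{\{Y,X[1]\}}\sum_{g:\ \delta g=\varepsilon}\varphi(\cone g)
=\frac{\{W,Z\}}{\{X,Z\}}\sum_{h:\ hi=f}\varphi(\cone h).
\end{equation}
By exactness, each sum has a term if and only if $f[1]\circ\varepsilon=0$. So we may assume that there is $h_0\colon W\to Z$ with $h_0i=f$. We are also free to choose the triangle on $f$, since any two are isomorphic by an isomorphism which is the identity on $X$ and $Z$.

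\medskip\noindent\emph{Matching the cones.} Form a triangle
\[
W\xrightarrow{\ u=\binom{h_0}{-p}\ }Z\oplus Y\xrightarrow{\ v=(j,\ g_0)\ }C\longrightarrow W[1].
\]
We apply (O) to this triangle and to split triangles with middle term $Z\oplus Y$.

First take $k=\binom10\colon Z\to Z\oplus Y$ and $r=(0,-1)$, so that $ru=p$ and $vk=j$. We obtain a triangle $X\xrightarrow{f}Z\xrightarrow{j}C\xrightarrow{\delta}X[1]$ with $\delta g_0=\varepsilon$. Choose it as the triangle on $f$.

Next, for any $\tau\colon Y\to Z$, take $k=\binom\tau1\colon Y\to Z\oplus Y$ and $r=(1,-\tau)$. We obtain
\begin{equation}\label{eq:match}
\cone(g_0+j\tau)\cong\cone(h_0+\tau p).
\end{equation}

\medskip\noindent\emph{Counting.} Consider the subgroups $N_j=\{\tau: j\tau=0\}$ and $N_p=\{\tau:\tau p=0\}$ of $\Hom(Y,Z)$, and let $\tau$ run through $\Hom(Y,Z)$. By exactness, $g_0+j\tau$ runs through all solutions of $\delta g=\varepsilon$, each $|N_j|$ times. Likewise $h_0+\tau p$ runs through all solutions of $hi=f$, each $|N_p|$ times. So \eqref{eq:match} gives
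\begin{equation}\label{eq:count}
|N_j|\sum_{g:\ \delta g=\varepsilon}\varphi(\cone g)=|N_p|\sum_{h:\ hi=f}\varphi(\cone h).
\end{equation}
The two rows of the diagram give exact sequences
\begin{gather*}
\cdots\to\Hom(Y[1],Z)\to\Hom(Y[1],C)\to\Hom(Y[1],X[1])\to N_j\to0,\\
\cdots\to\Hom(Y[1],Z)\to\Hom(W[1],Z)\to\Hom(X[1],Z)\to N_p\to0.
\end{gather*}
By (F), their terms are finite and almost all zero. Taking alternating products of orders, we get
\begin{equation}\label{eq:kernels}
|N_j|=\frac{\{Y,C\}}{\{Y,X[1]\}\,\{Y,Z\}},
\qquad
|N_p|=\frac{\{W,Z\}}{\{X,Z\}\,\{Y,Z\}}.
\end{equation}
Hence \eqref{eq:count}, multiplied by $\{Y,Z\}$, is \eqref{eq:local}.
\end{proof}

\section{Agreement with To\"en's definition}\label{sec:dg}

A reader who takes \eqref{eq:product} as the definition of the derived Hall algebra, as is now customary, needs only the first paragraph below. The rest recovers \eqref{eq:product} from the original definition. This is \cite[Proposition 5.1]{T}, which we reprove for completeness.

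Let $T$ be as in Theorem~\ref{thm:dg}, and let $\D$ be the homotopy category of perfect $T^{op}$-dg-modules. It is the thick subcategory of the derived category generated by the representable modules. The group $\bigoplus_n\Hom(A[n],B)$ is finite when $A$ and $B$ are representable. This property is preserved by shifts, cones and retracts in each variable. Hence $\D$ satisfies (F).

\paragraph{The definition.}
Call a space $E$ \emph{$\pi$-finite} if it has finitely many components, and the homotopy groups of each are finite and almost all trivial. Its homotopy cardinality is
\[
\|E\|=\sum_{e\in\pi_0E}w(E,e),\qquad w(E,e)=\prod_{n\ge1}|\pi_n(E,e)|^{(-1)^n}.
\]
Let $\XX_0$ be the nerve of the category of cofibrant perfect modules and weak equivalences. Let $\XX_1$ be the corresponding nerve for cofibrations between such modules. Source, target and cofibre define maps $s,c,t\colon\XX_1\to\XX_0$. The algebra $\mathcal{DH}(T)$ is the space of finitely supported rational functions on $\pi_0\XX_0$, with product $\mu=c_!\circ(s\times t)^*$. By the definition of $c_!$, this means
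\[
\mu(\chi_X,\chi_Y)(Z)=\|E_{X,Y}^Z\|,
\]
where $E_{X,Y}^Z$ is the union of those components of the homotopy fibre of $c$ over $Z$ on which the source is equivalent to $X$ and the cofibre to $Y$.

We use the standard description of such nerves, valid in any model category; see \cite{DK}, \cite[Theorem 8.3]{R} and \cite[\S6]{B1}. Here $\Map$ denotes the derived mapping space.
\begin{itemize}
\item[(a)] The components $B_X$ of $\XX_0$ correspond to the isomorphism classes of objects $X$ of the homotopy category. The loop space of $B_X$ is equivalent to the union of the invertible components of $\Map(X,X)$.
\item[(b)] The homotopy fibre of $(s,c)\colon\XX_1\to\XX_0\times\XX_0$ over $(X,Z)$ is $\Map(X,Z)$. The component indexed by $f\in\Hom(X,Z)$ maps to the component of an arrow representing $f$.
\end{itemize}
Restricting to cofibrant objects does not change these homotopy types, and restricting to perfect objects only selects components.

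In our case $\Map(X,Z)\simeq\Omega\Map(X,Z[1])$ is a loop space, so each of its components has $\pi_n\cong\Hom(X[n],Z)$ for $n\ge1$. Let $\Map(X,Z)_Y$ be the union of the components indexed by $\Hom(X,Z)_Y$. This space and $B_X$ are $\pi$-finite, and
\begin{equation}\label{eq:cards}
\|\Map(X,Z)_Y\|=\{X,Z\}\,|\Hom(X,Z)_Y|,\qquad \|B_X\|=a_X^{-1}.
\end{equation}

\paragraph{Multiplicativity.}
Let $F\to E\to B$ be a fibre sequence with $F$ and $B$ $\pi$-finite and $B$ connected. We recall why $E$ is $\pi$-finite and $\|E\|=\|F\|\,\|B\|$. The components of $E$ are the orbits of $\pi_1B$ on $\pi_0F$. If $G_e$ is the stabilizer of the component of $e\in F$, the exact sequence
\[
\cdots\to\pi_2B\to\pi_1(F,e)\to\pi_1(E,e)\to G_e\to1
\]
gives $\pi$-finiteness and the equality $w(E,e)=[\pi_1B:G_e]\,w(F,e)\,\|B\|$. The orbit of $e$ consists of $[\pi_1B:G_e]$ homotopy equivalent components of $F$. Summing over the orbits proves the claim.

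\begin{proof}[Proof of Theorem \ref{thm:dg}]
By (a), $\mathcal{DH}(T)=\HH$ as vector spaces. By (b), the source map gives a fibre sequence
\[
\Map(X,Z)_Y\to E_{X,Y}^Z\to B_X.
\]
Multiplicativity and \eqref{eq:cards} show that $\|E_{X,Y}^Z\|$ is the right side of \eqref{eq:product}. So $\mu$ is the product $*$, and Theorem~\ref{thm:tri} applies.
\end{proof}

\section{The Riedtmann--Peng formula as a consequence}

The formulas obtained in \cite{XX1,XX2} by computing stabilizers now follow from Proposition~\ref{prop:key}, under hypothesis (F) alone.

\begin{corollary}
For all objects $X,Y,Z$ of $\D$,
\[
(\chi_X*\chi_Y)(Z)
=\frac{a_Z}{a_Xa_Y}\,\{Y,X[1]\}\,\bigl|\{\varepsilon: W_\varepsilon\cong Z\}\bigr|
=\frac{\{Z,Y\}\,|\Hom(Z,Y)_{X[1]}|}{a_Y}.
\]
In particular, $[X]\mapsto a_X\chi_X$ identifies the product $\diamond$ with $*$.
\end{corollary}

\begin{proof}
Applying \eqref{eq:key} to $\chi_0$ gives
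\[
a_Xa_Y\,\chi_X*\chi_Y=\{Y,X[1]\}\sum_\varepsilon a_{W_\varepsilon}\chi_{W_\varepsilon}.
\]
This proves the first equality and the last assertion. The category $\D^{op}$ also satisfies (F). The middle expression is unchanged if we pass to $\D^{op}$ and exchange $X$ and $Y$, while \eqref{eq:product} becomes the right-hand expression. This proves the second equality.
\end{proof}

\end{document}
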